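# A residue form of Auslander–Reiten duality, and the Auslander–Reiten conjecture for seminormal rings

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Rings are commutative and noetherian. Modules are finitely generated, except for injective and local cohomology modules. Over a local ring $(R,\mathfrak m,k)$, $\Omega$ denotes the minimal syzygy. The *depth of a prime* $\mathfrak p$ is $\operatorname{depth}R_{\mathfrak p}$. We write $\operatorname{IPD}(M)$ for the closed set of primes at which $M$ has infinite projective dimension.

The Auslander–Reiten conjecture (ARC) says that $M$ is projective if $\operatorname{Ext}^{>0}_R(M,M\oplus R)=0$. A counterexample for noncommutative Artin algebras has been announced [O]. To my knowledge the commutative case is open.

### Previous results

Suppose $M$ is $(n+1)$-torsionfree, and $M$ or $N$ is free at each prime of depth less than $n$. Sadeghi and Takahashi [ST, Theorem 1.2] construct an exact sequence
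$$0\to \operatorname{Ext}^{n-1}(\operatorname{Hom}(M,N),R)\to\operatorname{Ext}^{n-1}(N,M)\to\operatorname{Ext}^n(\underline{\operatorname{Hom}}(M,N),R)\to\operatorname{Ext}^n(\operatorname{Hom}(M,N),R).$$
They also prove a duality over Cohen–Macaulay rings [ST, Theorem 1.3]. The outer terms above obstruct duality, so their freeness criteria [ST, Corollaries 1.5, 1.6] need extra hypotheses on $\operatorname{Hom}(M,M)$.

The strongest later results that I know are these.

* Kimura [K], extending [HL], [A] and [KOT], proved ARC for normal rings. His local criterion is for $\operatorname{depth}R=t\ge2$ and $M$ free on the punctured spectrum: $M$ is free if $\operatorname{Ext}^{t-1}(M,M)=0$ and $\operatorname{Ext}^i(M,R)=0$ for $1\le i\le2t+1$.
* The appendix of [CDKMS] gives variants, including one with the range $t\le i\le 2t+1$ under additional hypotheses.
* Lyle [L] proved ARC for generically free graded modules over positively graded algebras satisfying a total acyclicity condition. This covers graded modules over reduced Gorenstein algebras.

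### New results

Our main theorem is a one-sided duality with no obstruction terms. It holds over every local ring and in every degree. For an ideal $\mathfrak a\subseteq\mathfrak m$, put
$$\Sigma^j_{\mathfrak a}=\operatorname{im}\big(\operatorname{Ext}^j_R(k,R)\to H^j_{\mathfrak a}(R)\big).$$

**Theorem A.** *Let $R$ be local, $j\ge0$, and $\operatorname{IPD}(M)\cap\operatorname{IPD}(N)\subseteq V(\mathfrak a)$. Let $W\subseteq\operatorname{Ext}^j(N,\Omega M)$ be the $k$-space spanned by the composites $N\to k\to(\Omega M)[j]$. There is a bilinear pairing*
$$W\times\overline{\operatorname{Hom}}(M,N)\to\Sigma^j_{\mathfrak a},\qquad \overline{\operatorname{Hom}}(M,N):=\operatorname{Hom}(M,N)/\operatorname{Hom}(M,\mathfrak mN).$$
*If $M=\Omega^rL$ with $r>j-\operatorname{depth}L$, the induced map $W\to\operatorname{Hom}_k(\overline{\operatorname{Hom}}(M,N),\Sigma^j_{\mathfrak a})$ is surjective.*

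**Theorem B.** *Let $R$ be local of depth $t\ge2$. Let $M$ have finite projective dimension at all primes of depth less than $t$, and put $s=\min\{\operatorname{depth}M,t\}$. Suppose $\operatorname{Ext}^{t-1}(M,M)=0$. Then $\operatorname{pd}M\le t-2$ in either of the following cases.*

1. *$\operatorname{Ext}^i(M,R)=0$ for $t\le i\le 2t+1-s$.*
2. *$R$ is Cohen–Macaulay or contains $\mathbb Q$, and $\operatorname{Ext}^i(M,R)=0$ for $t\le i\le2t-s$.*

*The bound $2t-s$ is optimal for all $t\ge2$ and $0\le s\le t$. The hypothesis on $R$ in (2) cannot be omitted.*

**Corollary B′.** *Let $R$ be local of depth $t$, let $2\le n\le t$, and let $M$ have finite projective dimension at all primes of depth less than $n$. Then $M$ is free if*
$$\operatorname{Ext}^j(M,M)=0\quad(n-1\le j\le t-1),\qquad \operatorname{Ext}^i(M,R)=0\quad(1\le i\le2t+1).$$
*If $R$ is Cohen–Macaulay or contains $\mathbb Q$, one may replace $2t+1$ by $2t$.*

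This removes from [ST, Corollary 1.5] the generically Gorenstein hypothesis, the condition on $\operatorname{Hom}(M,M)$, and all but finitely many vanishing conditions. It also avoids a total reflexivity statement used in that proof and later refuted in [KLOT].

The comparable statement in [K] assumes $(S_2)$. Its ranges depend on the largest depth of a prime where freeness is not known, which can greatly exceed $t$. Our bound on $i$ is always at most $2\dim R$. This is optimal, and improves the bound $2\dim R+1$ of [KOT] and [K].

**Theorem C.** *ARC holds for every seminormal ring. More precisely, over a seminormal local ring of depth $t$, a module $M$ is free if*
$$\operatorname{Ext}^j(M,M)=0\quad(1\le j\le\max\{2,t-1\}),\qquad \operatorname{Ext}^i(M,R)=0\quad(1\le i\le\max\{5,2t+1\}).$$
*ARC also holds for quotients of complete seminormal local rings by regular sequences, and for $k[x_1,\dots,x_n]/I$ for every field $k$ and every monomial ideal $I$.*

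Seminormal rings need satisfy neither $(R_1)$ nor $(S_2)$. They include normal rings, Stanley–Reisner rings, Du Bois singularities and $F$-finite $F$-injective rings; see [Sc] for the last two classes.

**Theorem D.** *Let $R$ be a positively graded algebra over a field $R_0$, with irrelevant ideal $\mathfrak m$.*

1. *If $R$ is Gorenstein at all primes of depth at most one, ARC holds for generically free graded modules.*
2. *Let $a_i$ be the top degree of $H^i_{\mathfrak m}(R)$. If $\max_i(a_i+i)$ is attained at some $j\ge2$, ARC holds for $R_{\mathfrak m}$-modules of finite projective dimension on the punctured spectrum.*

Part (1) extends Lyle's Gorenstein theorem. Part (2) allows rings of depth zero or one.

Finally, Section 7 extends [ST, Theorems 1.2 and 1.3] themselves to all degrees, without the torsionfree and Cohen–Macaulay hypotheses. That extension is formal, and the other results do not depend on it.

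The use of traces is inspired by Huneke–Leuschke [HL] and by Murfet's residue description of Auslander–Reiten duality [M].

## 2. Proof of Theorem A

Put $U=\operatorname{Spec}R\setminus V(\mathfrak a)$. For each complex $C$ there is a functorial triangle
$$\mathbf R\Gamma_{\mathfrak a}C\to C\to\mathbf R\Gamma(U,C)\to.$$
The functor $\mathbf R\Gamma(U,-)$ inverts morphisms that are quasi-isomorphisms at all primes of $U$.

A morphism $\xi:k\to C[j]$ induces a map $k=H^0_{\mathfrak a}(k)\to H^j_{\mathfrak a}(C)$. Let $\sigma(\xi)$ be the image of $1$. This defines the natural map $\sigma:\operatorname{Ext}^j(k,C)\to H^j_{\mathfrak a}(C)$.

If $\operatorname{grade}\mathfrak a=\operatorname{depth}R=t$, then $\operatorname{Ext}^t(k,R)=\operatorname{Hom}(k,H^t_{\mathfrak a}(R))$. In that case
$$\sigma:\operatorname{Ext}^t(k,R)\xrightarrow{\ \sim\ }\Sigma^t_{\mathfrak a}\ne0.\tag{2.1}$$

Let $0\to X\xrightarrow{\iota}F\xrightarrow{\pi}M\to0$ be the minimal free cover, so $X=\Omega M$. For $f:M\to N$, define
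$$\tau_f:\ \mathbf R\operatorname{Hom}(N,X)\xrightarrow{\ (f\pi,\ \iota)\ }\operatorname{Hom}(F,F)\xrightarrow{\ \operatorname{tr}\ }R.$$

**Lemma 2.1.** *The map $H^j_{\mathfrak a}(\tau_f)$ vanishes on the kernel of $H^j_{\mathfrak a}(\mathbf R\operatorname{Hom}(N,X))\to\operatorname{Ext}^j(N,X)$.*

*Proof.* Consider the natural morphism
$$\theta:\mathbf R\operatorname{Hom}(N,R)\otimes^{\mathbf L}X\to\mathbf R\operatorname{Hom}(N,X).$$
It is a quasi-isomorphism at each prime of $U$, because $N$ or $X$ has finite projective dimension there.

The trace on $\operatorname{Hom}(F,F)=F^*\otimes F$ is the evaluation map. By naturality of $\theta$ and of evaluation, $\tau_f\theta$ equals the composite
$$\mathbf R\operatorname{Hom}(N,R)\otimes^{\mathbf L}X\xrightarrow{1\otimes f\pi\iota}\mathbf R\operatorname{Hom}(N,R)\otimes^{\mathbf L}N\xrightarrow{\operatorname{ev}}R.$$
This is zero because $\pi\iota=0$. Hence $\mathbf R\Gamma(U,\tau_f)=0$.

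The kernel in the statement is the image of the connecting map from $H^{j-1}(U,\mathbf R\operatorname{Hom}(N,X))$. Naturality of the connecting map gives the result. ∎

**Lemma 2.2.** *If $M=\Omega^rL$ with $r>j-\operatorname{depth}L$, then $\operatorname{Ext}^j(k,X)\to\operatorname{Ext}^j(k,F)$ is surjective.*

*Proof.* We show that $\operatorname{Ext}^j(k,\pi)=0$. For $r=0$, the target $\operatorname{Ext}^j(k,M)$ is zero.

Let $r\ge1$, and let $P$ be the minimal free resolution of $L$, so $F=P_r$. The sequence $0\to P_{<r}\to P\to P_{\ge r}\to0$ gives a triangle
$$L[-r]\to M\xrightarrow{\delta}P_{<r}[1-r]\to.$$
Since $\operatorname{Ext}^{j-r}(k,L)=0$, the map $\operatorname{Ext}^j(k,\delta)$ is injective.

Up to sign, $\delta\pi$ is the chain map given by $\partial_r$, whose entries lie in $\mathfrak m$. Let $I$ be an injective resolution of $R$. On bounded complexes of finite free modules, $\mathbf R\operatorname{Hom}(k,-)$ is computed by $\operatorname{Hom}(k,I)\otimes-$. As $\mathfrak m$ kills $\operatorname{Hom}(k,I)$, we get $\operatorname{Ext}^j(k,\delta\pi)=0$. Therefore $\operatorname{Ext}^j(k,\pi)=0$. ∎

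*Proof of Theorem A.* Let $\varphi\in\operatorname{Hom}(N,k)$ and $\eta\in\operatorname{Ext}^j(k,X)$. Apply $\sigma$ to the composite
$$k\xrightarrow{1\mapsto\varphi}\operatorname{Hom}(N,k)\to\mathbf R\operatorname{Hom}(N,k)\xrightarrow{\eta_*}\mathbf R\operatorname{Hom}(N,X)[j].$$
This gives a class $[\eta,\varphi]\in H^j_{\mathfrak a}(\mathbf R\operatorname{Hom}(N,X))$ that lifts $\eta\varphi$. By Lemma 2.1, the rule
$$\langle\eta\varphi,f\rangle=H^j_{\mathfrak a}(\tau_f)[\eta,\varphi]$$
extends to a well-defined linear map on $W$.

Choose a basis $e_1,\dots,e_b$ of $F$, and write $\iota\eta=\sum_h\xi_he_h$ with $\xi_h\in\operatorname{Ext}^j(k,R)$. After applying $(f\pi,\iota)$, the composite above becomes the matrix $\big(\varphi(f\pi e_l)\,\xi_h\big)_{h,l}$ over $\operatorname{Ext}^j(k,R)$. Taking its trace gives
$$\langle\eta\varphi,f\rangle=\sum_h\varphi(f\pi e_h)\,\sigma(\xi_h).\tag{2.2}$$
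This lies in $\Sigma^j_{\mathfrak a}$, is linear in $f$, and vanishes if $f(M)\subseteq\mathfrak mN$. So we have the required pairing.

The functionals $f\mapsto\varphi(f\pi e_h)$ span the dual of $\overline{\operatorname{Hom}}(M,N)\subseteq\operatorname{Hom}_k(M/\mathfrak mM,N/\mathfrak mN)$. Under the syzygy hypothesis, Lemma 2.2 lets us prescribe $(\xi_1,\dots,\xi_b)$ arbitrarily. Surjectivity now follows from (2.2). ∎

## 3. The freeness criteria

We use the following standard fact. If $M\ne0$ has finite projective dimension $e$ over a local ring, then $e\le\operatorname{depth}R$ and $\operatorname{Ext}^e(M,N)\ne0$ for every $N\ne0$.

**Lemma 3.1.** *Let $j\ge2$ and $r\ge0$. If $\operatorname{Ext}^{j-1}(M,M)=0$ and $\operatorname{Ext}^i(M,R)=0$ for $j\le i\le j+r$, then*
$$\operatorname{Ext}^j(\Omega^rM,\Omega^{r+1}M)\cong\operatorname{Ext}^{j+r}(M,\Omega^{r+1}M)=0.$$

*Proof.* For $0\le l\le r$, the connecting map $\operatorname{Ext}^{j-1+l}(M,\Omega^lM)\to\operatorname{Ext}^{j+l}(M,\Omega^{l+1}M)$ is surjective. The isomorphism is dimension shifting. ∎

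*Proof of Theorem B(1) and (2).* It suffices to show $\operatorname{pd}M<\infty$, because the hypotheses then exclude the values $t-1$ and $t$. Suppose $\operatorname{pd}M=\infty$, and write $\operatorname{IPD}(M)=V(\mathfrak a)$. The grade of $\mathfrak a$ is the least depth of a prime in $V(\mathfrak a)$, which is $t$. So (2.1) applies.

(1) Put $Y=\Omega^{t+1-s}M\ne0$. The identity is nonzero in $\overline{\operatorname{Hom}}(Y,Y)$. Theorem A gives $\operatorname{Ext}^t(Y,\Omega Y)\ne0$, contrary to Lemma 3.1.

(2) Put $Y=\Omega^{t-s}M$, with minimal cover $0\to X\to F\to Y\to0$. Both $X$ and $Y$ are nonzero and have depth at least $t$. Lemma 3.1 gives
$$\operatorname{Ext}^{t-1}(X,X)\cong\operatorname{Ext}^t(Y,X)=0.$$

Suppose first that $\operatorname{depth}X=t$. This is automatic if $R$ is Cohen–Macaulay. Choose $0\ne\eta\in\operatorname{Ext}^t(k,X)$. Since $\operatorname{Ext}^{t-1}(k,Y)=0$, its image $\sum\xi_he_h$ in $\operatorname{Ext}^t(k,F)$ is nonzero. Pick $h$ with $\xi_h\ne0$, and let $\varphi:Y\to k$ be the $h$-th coordinate functional. By (2.1) and (2.2), $\langle\eta\varphi,\mathrm{id}_Y\rangle\ne0$. This contradicts $\operatorname{Ext}^t(Y,X)=0$.

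Now suppose that $\operatorname{depth}X>t$ and $\mathbb Q\subseteq R$. Let $u:R\to C=\mathbf R\operatorname{Hom}(X,X)$ be the unit map. We have
$$\operatorname{Ext}^t(k,C)=H^t\,\mathbf R\operatorname{Hom}(X,\mathbf R\operatorname{Hom}(k,X))=0,$$
so $H^t_{\mathfrak a}(u)$ kills $\Sigma^t_{\mathfrak a}\neq0$. We obtain a contradiction by showing that $H^t_{\mathfrak a}(u)$ is injective.

The module $X$ is perfect on $U$. The scheme $U$ is connected, since $\Gamma(U,\mathcal O)=R$ is local. So $X$ has constant rank on $U$. This rank is positive: an associated prime of $X\subseteq F$ has depth zero, so it lies in $U$, and $X$ is free and nonzero there.

On $U$, the composite of $u$ with the trace is multiplication by this rank, which is a unit. Hence $H^{t-1}(U,u)$ is injective. The connecting map $H^{t-1}(U,R)\to H^t_{\mathfrak a}(R)$ is bijective because $t\ge2$. The connecting map $H^{t-1}(U,C)\to H^t_{\mathfrak a}(C)$ is injective because $H^{t-1}(C)=0$. Thus $H^t_{\mathfrak a}(u)$ is injective. ∎

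*Proof of Corollary B′.* If $\operatorname{pd}M=\infty$, choose $\mathfrak p\in\operatorname{IPD}(M)$ of least depth. This depth lies between $n$ and $t$, and Theorem B over $R_{\mathfrak p}$ gives a contradiction. So $\operatorname{pd}M<\infty$, and the vanishing of $\operatorname{Ext}^i(M,R)$ for $1\le i\le t$ makes $M$ free. ∎

## 4. Optimality in Theorem B

Let $R$ be local of depth $t\ge2$. Let $X$ be free on the punctured spectrum, and let $\operatorname{depth}N\ge t$. Apply $\mathbf R\Gamma_{\mathfrak m}$ to $\operatorname{Hom}(X,N)\to\mathbf R\operatorname{Hom}(X,N)$, whose cone has cohomology of finite length. This gives
$$\begin{aligned}\operatorname{Ext}^i(X,N)&\cong H^{i+1}_{\mathfrak m}(\operatorname{Hom}(X,N))\qquad(1\le i\le t-2),\\ \operatorname{Ext}^{t-1}(X,N)&\cong\ker\big(H^t_{\mathfrak m}(\operatorname{Hom}(X,N))\to\operatorname{Hom}(X,H^t_{\mathfrak m}(N))\big).\end{aligned}\tag{4.1}$$

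Suppose also that $\operatorname{Ext}^i(X,X\oplus R)=0$ for $1\le i\le t-1$. Put $X_0=X$. As long as $\operatorname{depth}X_c>0$, generators of $X_c^*$ define an exact sequence
$$0\to X_c\to R^b\to X_{c+1}\to0.$$
It splits locally on the punctured spectrum. Moreover $\operatorname{Ext}^1(X_{c+1},R)=0$ and $\operatorname{depth}X_{c+1}\ge\min\{t,\operatorname{depth}X_c-1\}$. By induction,
$$\operatorname{Ext}^i(X_c,R)=0\quad(1\le i\le t-1+c),\qquad\operatorname{Ext}^j(X_c,X_c)=0\quad(1\le j\le t-1).\tag{4.2}$$
The first assertion is dimension shifting. It implies that $\operatorname{Ext}^j(X_{c+1},X_{c+1})$ embeds in $\operatorname{Ext}^{j+1}(X_{c+1},X_c)\cong\operatorname{Ext}^j(X_c,X_c)$, which gives the second.

**Example 4.1: the bound $2t-s$ is optimal.** Let $S=k[[x_1,\dots,x_t]]$ over any field. Let $S_a$ consist of the series supported in degrees congruent to $a$ modulo $t+1$. Then $R=S_0$ is a normal Cohen–Macaulay ring. Each $S_a$ is maximal Cohen–Macaulay and invertible on the punctured spectrum, and $\operatorname{Hom}(S_a,S_b)=S_{b-a}$.

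Take $X=S_1$, which is minimally generated by $x_1,\dots,x_t$. It is not free, so it has infinite projective dimension. By (4.1), $\operatorname{Ext}^i(X,S_b)=0$ for $1\le i\le t-2$. Also, $\operatorname{Ext}^{t-1}(X,S_b)$ is the part of the $S$-socle of $H^t_{\mathfrak m}(S)$ in degrees congruent to $b-1$. That socle lies in degree $-t\equiv1$, so this part vanishes for $b=0,1$.

For $0\le s\le t$, put $M=X_{t-s}$. It has infinite projective dimension and depth at least $s$. By (4.2),
$$\operatorname{Ext}^j(M,M)=0\quad(1\le j\le t-1),\qquad \operatorname{Ext}^i(M,R)=0\quad(1\le i\le2t-s-1).$$
Theorem B(2) forces $\operatorname{depth}M=s$. So the last vanishing condition in B(2) cannot be dropped.

**Example 4.2: the extra degree in B(1) can be necessary.** Let $\operatorname{char}k=2$ and $S=k[[x_1,x_2,x_3]]$. Let $R$ be the ring of invariants of the involution $g(x_i)=x_i/(1+x_i)$. It is a normal local domain, and $S$ is finite over it.

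The elements $g(x_i)-x_i=x_i^2/(1+x_i)$ form a system of parameters. So $S$ is an étale Galois cover over the punctured spectrum of $R$. Consequently
$$\operatorname{Hom}_R(S,R)\cong S,\qquad\operatorname{Hom}_R(S,S)\cong S\oplus Sg.$$
Indeed, the natural maps are isomorphisms on the punctured spectrum, and all these modules have depth at least two.

The image of $1+g:S\to R$ is a proper $\mathfrak m$-primary ideal $J$. The sequence $0\to R\to S\to J\to0$ gives $H^2_{\mathfrak m}(R)\cong H^1_{\mathfrak m}(J)\cong R/J\ne0$. Thus $t=2$. Since $\operatorname{depth}S=3$, we have $\operatorname{pd}_RS=\infty$.

By (4.1), $\operatorname{Ext}^1_R(S,S\oplus R)=0$. Starting from $X_0=S$, we can form $M=X_3$. It has infinite projective dimension. Yet (4.2) gives $\operatorname{Ext}^1(M,M)=0$ and $\operatorname{Ext}^i(M,R)=0$ for $1\le i\le4=2t$.

## 5. Proof of Theorem C

Following Swan [Sw], a ring is *seminormal* if, whenever $b^3=c^2$, there is a unique $a$ with $a^2=b$ and $a^3=c$. This property passes to localizations [Sw]. By uniqueness, it also passes to products and equalizers of rings. A seminormal ring $R$ is reduced, and it contains every element $x$ of its total ring of fractions $Q$ such that $x^2,x^3\in R$.

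We need a separate argument in depth one. The strategy of splitting $\mathfrak m$ off a sum of syzygies comes from Nasseh and Takahashi [NT], who treated decomposable maximal ideals.

**Proposition 5.1.** *Let $R$ be seminormal and local of depth one. If $\operatorname{pd}M=\infty$, then $\mathfrak m$ is a direct summand of $\Omega^3M\oplus\Omega^4M$. Consequently, $\operatorname{pd}M<\infty$ if $\operatorname{Ext}^j(M,M)=0$ for $j=1,2$ and $\operatorname{Ext}^i(M,R)=0$ for $2\le i\le5$.*

*Proof.* Assume $\operatorname{pd}M=\infty$. Then $R$ is not regular, so $\mathfrak m$ is not invertible. Hence $S=(R:_Q\mathfrak m)$ equals $(\mathfrak m:_Q\mathfrak m)$. It is a finite ring extension of $R$, with $S/R\cong\operatorname{Ext}^1(k,R)\ne0$.

We claim that $\mathfrak m$ is a radical ideal of $S$. If $y\in S$ has a power in $\mathfrak m$, then all large powers of $y$ lie in $R$. If $h\ge1$ and $y^l\in R$ for all $l>h$, seminormality gives $y^h\in R$. By descending induction $y\in R$, and so $y\in\mathfrak m$. Therefore $A=S/\mathfrak m$ is a finite product of fields, and $A\ne k$.

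Let $P$ be the minimal free resolution of $M$. For $i\ge2$,
$$\Omega^iM=\ker(\mathfrak mP_{i-1}\to P_{i-2}\otimes Q)$$
is the kernel of an $S$-linear map. We thus have an exact sequence of $S$-modules
$$0\to\Omega^3M\to\mathfrak mP_2\to\Omega^2M.$$
Its middle term is faithful over $S$. So $N=\Omega^2M\oplus\Omega^3M$ is supported at every maximal ideal of $S$. By Nakayama's lemma, each field factor of $A$ acts nontrivially on $N/\mathfrak mN$. Hence $A$ acts faithfully.

Choose $y\in S\setminus R$. It does not act on $N/\mathfrak mN$ as a scalar from $k$. So there is $x\in N$ such that $x$ and $yx$ are linearly independent modulo $\mathfrak mN$. Extend them to minimal generators $x_1=x,\ x_2=yx,\ x_3,\dots,x_b$ of $N$ over $R$. Then
$$\Omega N=\Big\{(c_i)\in\mathfrak m^{\oplus b}:\sum c_ix_i=0\Big\}.$$
The map $\mathfrak m\to\Omega N$, $c\mapsto(-yc,c,0,\dots,0)$, is split by the second projection. This proves the first assertion.

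Now assume the stated vanishing. Lemma 3.1 with $(j,r)=(3,2)$ and $(2,3)$ gives $\operatorname{Ext}^5(M,\Omega^3M\oplus\Omega^4M)=0$. Hence $\operatorname{Ext}^5(M,\mathfrak m)=0$. Together with $\operatorname{Ext}^4(M,R)=0$, this gives $\operatorname{Ext}^4(M,k)=0$, contradicting $\operatorname{pd}M=\infty$. ∎

*Proof of Theorem C.* Let $R$ be seminormal and local, and let $M$ satisfy the stated conditions. If $\operatorname{pd}M=\infty$, choose a prime in $\operatorname{IPD}(M)$ of least depth $u$; then $u\le t$. We cannot have $u=0$, since $R$ is reduced. Proposition 5.1 excludes $u=1$, and Theorem B excludes $u\ge2$. So $\operatorname{pd}M<\infty$, and $M$ is free. ARC for all seminormal rings follows by localization. (For this qualitative conclusion, Kimura's local criterion could replace Theorem B.)

Next, ARC passes from a complete local ring $B$ to $B/xB$ when $x$ is a regular element. This is the lifting argument of [ADS]. Suppose $M$ satisfies the hypotheses of ARC over $B/xB$. Since $\operatorname{Ext}^2_{B/xB}(M,M)=0$, there is a $B$-module $M'$ on which $x$ is regular and with $M'/xM'\cong M$ [ADS, Proposition 1.6]. Multiplication by $x$ is then surjective on $\operatorname{Ext}^i_B(M',M'\oplus B)$ for $i>0$. These modules vanish by Nakayama's lemma, so $M'$ and $M$ are free. Induction handles regular sequences.

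Finally, by polarization, $k[x_1,\dots,x_n]/I$ is the quotient of a Stanley–Reisner ring $k[\Delta]$ by a regular sequence [BH, Lemma 4.2.16]. Projectivity can be checked after localization and completion. So it suffices to show that every completed local ring $B$ of $k[\Delta]$ is seminormal.

Write $k[F]$ for the polynomial ring on a face $F$. Comparing monomials shows that $k[\Delta]$ is the equalizer of the restriction maps
$$\prod_Fk[F]\rightrightarrows\prod_{F,G}k[F\cap G].$$
Tensor with the flat $k[\Delta]$-algebra $B$. Each factor becomes zero or a regular local ring. Thus $B$ is an equalizer of seminormal rings, and so is seminormal. ∎

## 6. Proof of Theorem D

(1) Let $M$ be graded and generically free, with $\operatorname{Ext}^{>0}(M,M\oplus R)=0$. The ring satisfies $(S_2)$, so it is equidimensional by Hartshorne's connectedness theorem. We may assume $d=\dim R\ge1$. At primes of height at most one, $M$ is maximal Cohen–Macaulay and reflexive.

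As in [L], we use Hilbert series. Put $\rho_N(z)=H_N(z)/H_R(z)$ and $\Lambda=\operatorname{Hom}(M,M)$. Since $\operatorname{Ext}^{>0}(M,M)=0$, [ABS, Theorem 1] gives
$$\rho_\Lambda(z)=\rho_M(z)\rho_M(z^{-1}).$$
At $z=1$, this says that the mean square of the generic ranks of $M$, weighted by multiplicity, equals the square of their mean. So $M$ has constant rank $r$. Differentiating gives $\rho'_\Lambda(1)=0$.

Work in the Grothendieck group of graded modules modulo those of dimension at most $d-2$. Both $\delta[N]=\rho_N'(1)$ and $[N]^\sharp=[N^*]-[\operatorname{Ext}^1(N,R)]$ are well defined and additive on this group.

The classes of length zero at every minimal prime are generated by two kinds of classes:

* $[(R/\mathfrak q)(a)]$, with $\mathfrak q$ homogeneous of height one;
* $[(R/\mathfrak p)(a)]-[R/\mathfrak p]$, with $\mathfrak p$ minimal.

On both kinds, $\sharp$ changes the sign of $\delta$. For the first, $(R/\mathfrak q)^*=0$, and $\operatorname{Ext}^1(R/\mathfrak q,R)$ has rank one over $R/\mathfrak q$. For the second, duality preserves generic length and reverses the shift.

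Let $P\subseteq\Lambda$ be the image of $M^*\otimes M$. It has rank $r^2$ and is maximal Cohen–Macaulay in codimension one. Also $P^*=(M^*\otimes M)^*=\operatorname{Hom}(M,M^{**})$. Hence
$$([P]-r^2[R])^\sharp=[\Lambda]-r^2[R].$$
It follows that $\delta[P]=-\delta[\Lambda]=0$, and so $\delta[\Lambda/P]=0$.

Since $\Lambda/P=\underline{\operatorname{Hom}}(M,M)$ has dimension less than $d$, this forces it to vanish in codimension one. Thus $M$ is free at all primes of depth at most one. Theorem B, applied at a prime of least depth in $\operatorname{IPD}(M)$, shows that this set is empty. So $M$ is free.

(2) In the graded spectral sequence
$$\operatorname{Ext}^p(k,H^q_{\mathfrak m}(R))\Rightarrow\operatorname{Ext}^{p+q}(k,R),$$
the $(p,q)$ term vanishes in degrees above $a_q-p$. A nonzero element of $H^j_{\mathfrak m}(R)$ of degree $a_j$ lies in the socle. It survives every differential, because $a_{j-p+1}-p\le a_j-1$. Hence $\Sigma^j_{\mathfrak m}\ne0$.

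If $\operatorname{pd}M=\infty$, Theorem A gives $\operatorname{Ext}^j(\Omega^{j+1}M,\Omega^{j+2}M)\ne0$. Under the hypotheses of ARC, this contradicts Lemma 3.1. So $\operatorname{pd}M<\infty$, and $M$ is free. ∎

## 7. The Sadeghi–Takahashi dualities in all degrees

Let $R$ be any ring. Splice a resolution $T_{\ge0}$ of $M$ by finite projectives with the dual $T_{<0}$ of such a resolution of $M^*$. Call the resulting complex $T$. Put
$$M_i=\operatorname{coker}(T_{i+1}\to T_i),\qquad E^i=H^i\operatorname{Hom}(T,N).$$
Then $E^i=\operatorname{Ext}^i(M,N)$ for $i>0$, and $E^i=\operatorname{Tor}_{1-i}(\operatorname{Tr}M,N)$ for $i\le0$. In particular $E^0=\underline{\operatorname{Hom}}(M,N)$.

**Theorem 7.1.** *Let $i,n\in\mathbb Z$.*

1. *Let $I$ be a bounded below complex of injectives. Suppose $\operatorname{Ext}^l(E^i,I)=0$ for $l<n$, and $\operatorname{Ext}^l(E^{i-p},I)=0$ for $p\ge1$ and $l\le n-p$. Put*
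$$Z=\operatorname{Hom}(M_i,N),\qquad A^l=H^{l+1-i}(T_{<i}\otimes\operatorname{Hom}(N,I)).$$
*Then $\operatorname{Ext}^l(Z,I)\cong A^l$ for $l\le n-2$, and there is an exact sequence*
$$0\to\operatorname{Ext}^{n-1}(Z,I)\to A^{n-1}\to\operatorname{Ext}^n(E^i,I)\to\operatorname{Ext}^n(Z,I)\to A^n.$$

2. *Let $R$ be local, with a normalized dualizing complex $D$ of injectives in degrees $-\dim R,\dots,0$. Suppose $E^i$ has finite length and $\dim E^{i-p}<p$ for all $p\ge1$. Then the Matlis dual of $E^i$ is $H^{-i}(T\otimes\operatorname{Hom}(N,D))$.*

*Proof.* (1) Put $C=\operatorname{Hom}(T,N)$, and consider the spectral sequence
$$\operatorname{Ext}^l(E^q,I)\Rightarrow H^{l-q}\operatorname{Hom}(\tau_{\le i}C,I)\qquad(q\le i).$$
By hypothesis, the abutment is zero below degree $n-i$, and equals $\operatorname{Ext}^n(E^i,I)$ in that degree. Now apply $\operatorname{Hom}(-,I)$ to
$$0\to Z[-i]\to\tau_{\le i}C\to\operatorname{Hom}(T_{<i},N)\to0.$$
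Since $\operatorname{Hom}(\operatorname{Hom}(T_{<i},N),I)\cong T_{<i}\otimes\operatorname{Hom}(N,I)$, the long exact sequence gives (1).

(2) By local duality, the hypotheses of (1) hold with $I=D$ and $n=0$. The complex $\operatorname{Hom}(\tau_{>i}C,D)$ has no cohomology in degrees $\ge-i$. Hence
$$H^{-i}\operatorname{Hom}(C,D)\cong H^{-i}\operatorname{Hom}(\tau_{\le i}C,D)\cong\operatorname{Ext}^0(E^i,D).$$
The right side is the Matlis dual of $E^i$, and $\operatorname{Hom}(C,D)\cong T\otimes\operatorname{Hom}(N,D)$. ∎

To recover [ST, Theorem 1.2], take $i=0$ and let $I$ resolve $R$. Its support hypothesis gives $\operatorname{grade}E^q\ge n$ for $q\le0$. If $M$ is $(n+1)$-torsionfree, then
$$A^l=\operatorname{Ext}^l(N,\mathbf R\operatorname{Hom}(M^*,R))\cong\operatorname{Ext}^l(N,M)\qquad(l\le n-1).$$

To recover [ST, Theorem 1.3], use (2). The hypotheses there make $E^q$ of finite length for $q\le i$, and $\operatorname{Hom}(N,D)\simeq N^\dagger[d]$, where $N^\dagger=\operatorname{Hom}(N,\omega)$. For $i\le d-2$, the Matlis dual of $E^i$ is therefore
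$$\operatorname{Ext}^{d+1-i}(\operatorname{Tr}M,N^\dagger)\cong\operatorname{Ext}^{d-1-i}(M^*,N^\dagger).$$
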